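\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\DeclareMathOperator{\dv}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\data}{\mathit{data}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher integrability for the Stefan problem]{Gradient higher integrability for classical and singular two-phase Stefan problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spatial gradient of a continuous weak solution to the two-phase Stefan problem with measurable coefficients and diffusion of $p$-Laplace type is locally integrable to a power larger than $p$ whenever $1<p\le2$. The gain in the exponent depends neither on the latent heat nor on the solution. The proof rests on a H\"older estimate for the temperature that holds on average with respect to the heat flux into the free boundary.
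\end{abstract}

\keywords{Two-phase Stefan problem, parabolic $p$-Laplace equation, gradient estimates}
\maketitle

\section{Introduction}
We study the integrability of the spatial gradient of the temperature $u=u(x,t)$ in two-phase Stefan problems modeled on
\[
\partial_t\beta(u)-\dv\bigl(a(x,t)|\na u|^{p-2}\na u\bigr)\ni0,\qquad
\beta(s)=\begin{cases}s,&s<0,\\ [0,\La],&s=0,\\ s+\La,&s>0.\end{cases}
\]
The conductivity $a$ is merely measurable and lies between two positive constants, and $\La>0$ is the latent heat. The range of exponents is
\begin{equation}\label{range}
1<p\le2,
\end{equation}
which contains the classical Stefan problem. Theorem~\ref{main} states that $|\na u|^{p+\ep}$ is locally integrable for some $\ep>0$ depending only on $p$, the dimension and the ellipticity constants. To our knowledge this is new for measurable coefficients even when $p=2$ and only one phase is present.

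Higher integrability for parabolic problems goes back to Giaquinta and Struwe \cite{GiS} for $p=2$ and to Kinnunen and Lewis \cite{KL} for the $p$-Laplace system. Much of the later work asks how much of the homogeneity of the equation can be given up. For diffusion that switches between two growth laws, the result was proved by Kim, Kinnunen and Moring \cite{KKM} in the degenerate range and by Kim and S\"arki\"o \cite{KS} in the singular range. H\"ast\"o and Ok \cite{HO} have extended both results to generalized Orlicz growth. Under the time derivative, the known results concern power laws, see \cite{GS,BDKS,BDGL}. We take the phase analysis of \cite{KS} as a starting point and move the change of phase to the time derivative, where it becomes a discontinuity.

All of these papers prove a reverse H\"older inequality in cylinders that balance the terms of the equation. The Stefan problem has no such scaling, since dividing $u$ by a small number $\omega$ replaces $\La$ by $\La/\omega$. At small scales the solid therefore acts on the liquid as an almost motionless Dirichlet boundary. Higher integrability up to a boundary is known under a uniform thickness condition \cite{KK,Par}, and the solid need not satisfy one. For instance, it may contain small isolated grains. Even for the heat operator the gradient blows up when such a grain disappears \cite{HV}.

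Our method is to count the scales at which the solid is thick. At a thick scale the positive part of $u$ decays by a fixed factor. At a scale where the solid has small density, the negative part of $u$ decays very rapidly, and this prevents new grains from forming. We combine these facts through a concave functional of the enthalpy, whose derivative is exponentially large at points with few thick scales. Differentiating it along the evolution shows that such points receive little heat. This gives Theorem~\ref{holder}, an averaged H\"older estimate on the free boundary. The recursion defining the functional is modeled on the recursion for the capacity of a tree, see Lyons \cite{Ly}.

To pass to the gradient, we follow Lewis \cite{Le} and test the equation with the difference between the solution and an almost Lipschitz truncation. We define the truncation by a convex minimization problem in the space variables. The time derivative then drops out, and the contribution of the free boundary is exactly the quantity controlled by Theorem~\ref{holder}. The estimates for the truncation are of the type used for variational inequalities by Brezis and Stampacchia \cite{BS}.

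Continuity of the temperature is part of our definition of a solution. It has been established in \cite{CE,DB} for $p=2$ and in \cite{HU,Li} for singular equations, under the hypotheses stated there. The moduli of continuity obtained in \cite{BKU,Li} are weaker than any power. For related one-phase problems with the Laplace operator, an $L^4$ bound for the gradient is proved in \cite{DP} by differentiating the equation, which is not possible here. Our argument uses truncations and is confined to equations. It does not cover $p>2$, source terms or double-phase diffusion.

\section{Notation and main results}
\subsection{Notation}
Let $\Om\subset\RR^n$ be open, $n\ge2$, and $\Om_T=\Om\times(0,T)$. Points are written as $z=(x,t)$, and $B_\rho(x_0)$ is the open ball with center $x_0$ and radius $\rho$. For $\omega>0$ we use the centered and backward cylinders
\begin{align*}
Q^\omega_\rho(z_0)&=B_\rho(x_0)\times(t_0-\omega^{2-p}\rho^p,t_0+\omega^{2-p}\rho^p),\\
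P^\omega_\rho(z_0)&=B_\rho(x_0)\times(t_0-\omega^{2-p}\rho^p,t_0].
\end{align*}
We omit $\omega$ when it equals one, and we omit the center when it is the origin. We write $u_\pm=\max\{\pm u,0\}$ and $(f)_B=\fint_Bf\,dx$. Convolutions and the Hardy--Littlewood maximal operator $\mathcal M$ act in the space variables unless otherwise stated.

\subsection{Main results}
We consider the equation
\begin{equation}\label{eq}
\partial_t(u+\La\chi)-\dv\mA(z,\na u)=0\quad\text{in }\Om_T,
\end{equation}
where $\La>0$ and $\mA:\Om_T\times\RR^n\to\RR^n$ is a Carath\'eodory function with
\begin{equation}\label{structure}
\mA(z,\xi)\cdot\xi\ge\nu|\xi|^p\quad\text{and}\quad|\mA(z,\xi)|\le L|\xi|^{p-1}
\end{equation}
for some $0<\nu\le L<\infty$ and $p$ as in \eqref{range}. No monotonicity of $\mA$ is required. Unless otherwise stated, constants depend only on
\[
\data=(n,p,\nu,L).
\]
In particular, they do not depend on $\La$.

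\begin{definition}\label{def}
Let $u\in C(\Om_T)\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Om))$, and let $\chi:\Om_T\to[0,1]$ be measurable with $\chi=1$ almost everywhere in $\{u>0\}$ and $\chi=0$ almost everywhere in $\{u<0\}$. The pair $(u,\chi)$ is a weak solution to \eqref{eq}, if
\[
\iint_{\Om_T}\bigl(-(u+\La\chi)\varphi_t+\mA(z,\na u)\cdot\na\varphi\bigr)\,dz=0
\]
for every $\varphi\in C_0^\infty(\Om_T)$.
\end{definition}

\begin{theorem}\label{main}
There exist $\ep>0$, $\La_0\ge1$ and $c\ge1$, depending only on $\data$, such that every weak solution to \eqref{eq} satisfies
\[
|\na u|\in L^{p+\ep}_{\rm loc}(\Om_T).
\]
Moreover, if
\begin{equation}\label{small}
Q^\omega_{2r}(z_0)\Subset\Om_T\quad\text{and}\quad\sup_{Q^\omega_{2r}(z_0)}|u|\le\omega\le\frac{\La}{\La_0},
\end{equation}
then
\[
\frac1{|Q^\omega_r(z_0)|}\iint_{Q^\omega_r(z_0)}|\na u|^{p+\ep}\,dz\le c\,\frac\La\omega\Bigl(\frac\omega r\Bigr)^{p+\ep}.
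\]
\end{theorem}

By continuity, \eqref{small} holds in small cylinders around every point of $\{u=0\}$. For the second result, let
\[
G=\mA(z,\na u),\qquad G_\pm=G\mathbf 1_{\{\pm u>0\}},\qquad\mu_\pm=\pm\dv G_\pm-\partial_tu_\pm.
\]
By Lemma~\ref{split} below, $\mu_+$ and $\mu_-$ are non-negative Radon measures supported in $\{u=0\}$. When the free boundary is smooth, they are the heat fluxes on its two sides.

\begin{theorem}\label{holder}
There exist $\alpha>0$ and $c\ge1$, depending only on $\data$, such that every weak solution to \eqref{eq} with \eqref{small} satisfies
\[
\iint_{Q^\omega_r(z_0)}\sup_{P^\omega_\rho(z)}u_\pm\,d\mu_\pm(z)\le c\La\omega r^n\Bigl(\frac\rho r\Bigr)^\alpha
\]
for $0<\rho\le r/8$. Consequently, for every weak solution and $\mu_\pm$-almost every $z\in\Om_T$, we have $\sup_{P_\rho(z)}u_\pm=O(\rho^{\alpha/2})$ as $\rho\to0$.
\end{theorem}

\begin{remark}
The local higher integrability also holds if $\beta$ is the sum of an increasing bi-Lipschitz function $b$ and of finitely many upward jumps. Indeed, a continuous solution meets at most one jump near a given point. There $b(u)$, after subtracting a constant, solves an equation of the form \eqref{eq}, with structure constants depending also on $b$.
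\end{remark}

\subsection{Auxiliary lemmas}
If $(u,\chi)$ is a weak solution, then $(-u,1-\chi)$ is a weak solution for the vector field $-\mA(z,-\xi)$. This symmetry exchanges $\mu_+$ and $\mu_-$. We denote the solid fraction and the amount of heat needed to melt the solid by
\[
\sigma=1-\chi\quad\text{and}\quad e=u_-+\La\sigma.
\]
By \eqref{eq}, we may choose $\sigma$ to be weakly-$*$ continuous in time. Since $u$ is continuous, we then have for every $t$ that
\begin{equation}\label{sandwich}
\mathbf 1_{\{u(\cdot,t)<0\}}\le\sigma(\cdot,t)\le\mathbf 1_{\{u(\cdot,t)\le0\}}\quad\text{almost everywhere in }\Om.
\end{equation}

\begin{lemma}\label{split}
The distributions $\mu_\pm$ are non-negative Radon measures supported in $\{u=0\}$, and
\begin{equation}\label{cold}
\partial_te+\dv G_-=-\mu_+.
\end{equation}
\end{lemma}
\begin{proof}
In the open set $\{u>0\}$ we have $u_t=\dv G$. Let $S$ be a smooth convex function that vanishes in a neighborhood of $(-\infty,0]$. Space-time mollifications of $u$ converge locally uniformly. Applying the chain rule to them and passing to the limit, we obtain
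\[
\partial_tS(u)-\dv(S'(u)G)=-S''(u)G\cdot\na u\le0\quad\text{in }\Om_T.
\]
Letting $S'$ increase to $\mathbf 1_{(0,\infty)}$ gives $\mu_+\ge0$. Clearly $\mu_+$ vanishes in $\{u\ne0\}$, and the claims for $\mu_-$ follow by symmetry. As $\na u=0$ almost everywhere in $\{u=0\}$, we have $G=G_++G_-$. Now \eqref{cold} follows from \eqref{eq} and $e=u_++\La-(u+\La\chi)$.
\end{proof}

Thus $u_+$ and $u_-$ are weak subsolutions to equations of the form
\begin{equation}\label{plap}
v_t-\dv\mA(z,\na v)=0
\end{equation}
with vector fields satisfying \eqref{structure}. The latent heat does not appear in their energy estimates.

\begin{lemma}\label{energy}
Assume that $|u|\le1$ in $Q_8\Subset\Om_T$, and let $v$ be $u_+$ or $u_-$. If $v\le\omega\le1$ in $B_{2\rho}(x_0)\times[t_1,t_2]\subset Q_8$, then
\begin{equation}\label{flux}
\frac1\rho\int_{t_1}^{t_2}\int_{B_\rho(x_0)}|\na v|^{p-1}\,dx\,dt\le c\,\omega^{p-1}\rho^n\Bigl(1+\frac{t_2-t_1}{\rho^p}\Bigr).
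\end{equation}
Moreover, for every $k>0$,
\begin{equation}\label{layer}
\iint_{Q_7}|\na v|^p\,dz+\mu_\pm(Q_6)\le c\quad\text{and}\quad\iint_{Q_6\cap\{v\le k\}}|\na v|^p\,dz\le ck.
\end{equation}
\end{lemma}
\begin{proof}
Testing with $v\zeta^p$, where $\zeta$ is a spatial cutoff function, gives
\[
\int_{t_1}^{t_2}\int_{B_\rho(x_0)}|\na v|^p\,dx\,dt\le c\omega^2\rho^n+c\omega^p\rho^{n-p}(t_2-t_1).
\]
Since $\omega^2\le\omega^p$, H\"older's inequality yields \eqref{flux}, and a covering yields the bound in $Q_7$. For the other two estimates, take $\zeta\in C_0^\infty(Q_7)$ with $\zeta\ge\mathbf 1_{Q_6}$ and test with $\zeta$ and with $\zeta\min\{v,k\}$.
\end{proof}

We quote two results on \eqref{plap}. The first is the De Giorgi lemma \cite[Chapter 3, Lemma 3.1]{DGV}, applied in $P^\omega_\rho(z_0)$. This cylinder is contained in $P_\rho(z_0)$ because $\omega\le1$ and $p\le2$.

\begin{lemma}\label{degiorgi}
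For every $\delta\in(0,1)$ there exists $\eta_0=\eta_0(\data,\delta)\in(0,1)$ with the following property. If $v$ is a continuous weak subsolution to \eqref{plap} with $0\le v\le\omega\le1$ in $P_\rho(z_0)$, and
\[
|\{v(\cdot,t)>0\}\cap B_\rho(x_0)|\le\eta_0|B_\rho|\quad\text{for every }t\in(t_0-\rho^p,t_0],
\]
then $v(z_0)\le\delta\omega$.
\end{lemma}

The second is the expansion of positivity \cite[Chapter 4, Propositions 2.1 and 5.1]{DGV}.

\begin{lemma}\label{expansion}
There exists $c_0=c_0(n)\ge1$, and for every $\xi\in(0,1)$ there exist $\tau,\theta\in(0,1)$ depending on $\data$ and $\xi$, with the following property. Let $M>0$ and $t_2=t_1+\tau M^{2-p}\rho^p$. If $v\ge0$ is a continuous weak supersolution to \eqref{plap} in a neighborhood of $\overline{B_{c_0\rho}(x_0)}\times[t_1,t_2]$, and
\[
|\{v(\cdot,t_1)\ge M\}\cap B_\rho(x_0)|\ge\xi|B_\rho|,
\]
then $v(\cdot,t_2)\ge\theta M$ in $B_\rho(x_0)$.
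\end{lemma}

We also need the following iteration lemma, see \cite[Lemma 6.1]{Gi}.

\begin{lemma}\label{iteration}
If $Y:[1,2]\to[0,\infty)$ is bounded and $Y(r_1)\le\frac12Y(r_2)+A/(r_2-r_1)$ whenever $1\le r_1<r_2\le2$, then $Y(1)\le cA$ with an absolute constant $c$.
\end{lemma}

\section{Decay estimates}
This section contains two pointwise estimates. The negative part of $u$ decays where the solid is thin, and the positive part decays where it is thick. From here until the end of Section~\ref{sec:level} we assume that $(u,\chi)$ is a weak solution with
\begin{equation}\label{normal}
Q_8\Subset\Om_T,\qquad|u|\le1\text{ in }Q_8,\qquad\La\ge\La_0,
\end{equation}
after a translation of the time variable.

Fix a radial function $\phi\in C^\infty(\RR^n)$ that is positive in $B_1$, vanishes outside $B_1$ and has integral one. Choose $R=R(n)\ge12+6c_0$ so large that
\begin{equation}\label{R}
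\int_{\{|x|>1-6/R\}}\phi\,dx\le2^{1/10}-1.
\end{equation}
Let
\begin{equation}\label{delta}
\delta=(2R)^{-\frac{10p}{p-1}}\quad\text{and}\quad\eta=8^{-n-1}\eta_0,
\end{equation}
where $\eta_0$ is given by Lemma~\ref{degiorgi} for this $\delta$. The constant $\La_0\ge1$ is chosen in the proofs of the next two lemmas.

\subsection{The thin case}
A large latent heat makes the solid move slowly. Test \eqref{eq} with a spatial cutoff function and apply \eqref{flux} with $\omega=1$ to both $u_+$ and $u_-$. If $z_0\in Q_5$, $\rho\le1$ and $t_0-\rho^p\le t\le t_0$, this gives
\begin{equation}\label{drift}
\int_{B_{\rho/2}(x_0)}\sigma(x,t)\,dx\le\int_{B_\rho(x_0)}\sigma(x,t_0)\,dx+\frac{c\rho^n}{\La}.
\end{equation}

\begin{lemma}\label{thin}
Let $z_0\in Q_5$ and $\rho\le1/R$. If $(\sigma(\cdot,t_0))_{B_\rho(x_0)}\le\eta$, then
\[
\sup_{P_{\rho/4}(z_0)}u_-\le\delta\sup_{P_\rho(z_0)}u_-.
\]
\end{lemma}
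\begin{proof}
For $z\in P_{\rho/4}(z_0)$ we have $P_{\rho/4}(z)\subset P_{\rho/2}(z_0)$. By \eqref{sandwich} and \eqref{drift}, the density of $\{u<0\}$ in every time slice of $P_{\rho/4}(z)$ is at most $4^n\eta+c/\La$. This does not exceed $\eta_0$ if $\La_0$ is large, and Lemma~\ref{degiorgi} applies at $z$.
\end{proof}

The next lemma says that solid can appear only near a substantial amount of earlier solid.

\begin{lemma}\label{persist}
Let $\rho\le1/R$, $|t_2|<2^p$ and $t_2-(8\rho)^p\le t_1\le t_2$. For almost every $y\in B_3$ with $\sigma(y,t_2)>0$ there exists $\ell\in(0,\rho]$ such that
\[
|\{u(\cdot,t_1)\le0\}\cap B_\ell(y)|>\eta|B_\ell|.
\]
\end{lemma}
\begin{proof}
Let $y\in B_3$ be a Lebesgue point of both $\sigma(\cdot,t_2)$ and $\mathbf 1_{\{u(\cdot,t_1)\le0\}}$, and assume that no such $\ell$ exists. Then $u(y,t_1)>0$. We show that $\sigma(y,t_2)=0$.

Let $\ell_k=8^{-k}\rho$. We claim that
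\begin{equation}\label{induction}
u_-\le\delta^k\quad\text{in }B_{\ell_k}(y)\times(t_1-\ell_k^p,t_2]
\end{equation}
for every $k\ge0$. This is clear for $k=0$. Assume that it holds for some $k$. Test \eqref{cold} with a cutoff function that equals one in $B_{\ell_k/4}(y)$ and is supported in $B_{\ell_k/2}(y)$. By $\mu_+\ge0$ and \eqref{flux}, we obtain for $t\in[t_1,t_2]$ that
\begin{equation}\label{forward}
\begin{split}
\La\int_{B_{\ell_k/4}(y)}\sigma(x,t)\,dx&\le\int_{B_{\ell_k}(y)}e(x,t_1)\,dx+c\,\delta^{k(p-1)}8^{kp}\ell_k^n\\
&\le\int_{B_{\ell_k}(y)}e(x,t_1)\,dx+c\,2^{-k}\ell_k^n,
\end{split}
\end{equation}
where we used \eqref{delta}. Since $e\le2\La\mathbf 1_{\{u\le0\}}$, it follows that
\[
\int_{B_{\ell_k/4}(y)}\sigma(x,t)\,dx\le\Bigl(2\eta+\frac c\La\Bigr)|B_{\ell_k}|.
\]
By \eqref{drift}, the same bound holds for $t\in[t_1-\ell_k^p,t_1]$.

Now let $z\in B_{\ell_{k+1}}(y)\times(t_1-\ell_{k+1}^p,t_2]$. Then $P_{\ell_{k+1}}(z)\subset B_{\ell_k/4}(y)\times(t_1-\ell_k^p,t_2]$. The density of $\{u<0\}$ in every time slice of $P_{\ell_{k+1}}(z)$ is therefore at most $8^n(2\eta+c/\La)\le\eta_0$, provided that $\La_0$ is large. Lemma~\ref{degiorgi} gives $u_-(z)\le\delta^{k+1}$, and \eqref{induction} is proved.

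Hence \eqref{forward} holds for every $k$. By continuity, $e(\cdot,t_1)=0$ in $B_{\ell_k}(y)$ for large $k$. Thus the average of $\sigma(\cdot,t_2)$ over $B_{\ell_k/4}(y)$ tends to zero.
\end{proof}

\subsection{The thick case}
Let $\kappa>0$. We say that the solid is \emph{$\kappa$-thick at $(z_0,\rho)$}, if
\[
\sum_i\ell_i^{\,n-\frac12}\ge\kappa\rho^{n-\frac12}
\]
whenever countably many balls with radii $\ell_i$ cover almost all of the set
\[
E=\{x\in B_{4\rho}(x_0):\sigma(x,t_0)>0\}.
\]
In this subsection we assume this for some $z_0\in Q_2$ and $\rho\le1/R$. The condition concerns one instant only. Lemma~\ref{persist} turns it into a Poincar\'e inequality on a whole time interval.

\begin{lemma}\label{poincare}
Let $B=B_{5\rho}(x_0)$ and $t_0-(8\rho)^p\le t\le t_0$. If $f\in W^{1,1}(B)$ is non-negative and vanishes almost everywhere in $\{u(\cdot,t)\le0\}$, then
\[
(f)_B\le c\rho\fint_B|\na f|\,dx,\quad\text{where }c=c(\data,\kappa).
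\]
\end{lemma}
\begin{proof}
For $y\in B_{4\rho}(x_0)$ we have $|(f)_{B_\rho(y)}-(f)_B|\le c\rho(|\na f|)_B$. We may thus assume that $(f)_{B_\rho(y)}\ge\frac12(f)_B>0$ for all such $y$.

Let $\ell_k=2^{-k}\rho$. By Lemma~\ref{persist}, for almost every $y\in E$ there is $k_0$ such that $f$ vanishes on a subset of $B_{\ell_{k_0}}(y)$ of density at least $2^{-n}\eta$. The Poincar\'e inequality and a telescoping sum give
\[
(f)_B\le c\sum_{k=0}^{k_0}\ell_k\fint_{B_{\ell_k}(y)}|\na f|\,dx.
\]
As $\sum_k(\ell_k/\rho)^{1/2}\le4$, one of these radii, denoted by $\ell$, satisfies
\[
\ell^{\,n-\frac12}(f)_B\le c\rho^{\frac12}\int_{B_\ell(y)}|\na f|\,dx.
\]
Select disjoint balls of this kind whose fivefold dilations cover almost all of $E$. Summing over them gives $\kappa\rho^{n-1/2}(f)_B\le c\rho^{1/2}\int_B|\na f|\,dx$, which is the claim.
\end{proof}

\begin{lemma}\label{thick}
There exists $\vartheta=\vartheta(\data,\kappa)\in(0,1)$ such that
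\[
\sup_{P_\rho(z_0)}u_+\le\vartheta\sup_{P_{R\rho}(z_0)}u_+.
\]
\end{lemma}
\begin{proof}
In this proof the constants may depend on $\kappa$, and balls are centered at $x_0$. Let $\sup_{P_{R\rho}(z_0)}u_+<\omega\le2$ and $w=1-u_+/\omega$. In $P_{R\rho}(z_0)$ the function $w$ is at most one and is bounded away from zero. It is a supersolution to an equation with structure constants $\nu\omega^{p-2}$ and $L\omega^{p-2}$.

Set $m=(3-p)/2$ and $l=(p-1)/2$, so that $m-2=l-p$. Let $\zeta\in C_0^\infty(B_{6\rho})$ satisfy $\mathbf 1_{B_{5\rho}}\le\zeta\le1$ and $|\na\zeta|\le2/\rho$, and consider the continuous function
\[
Y(t)=\fint_{B_{6\rho}}\zeta^4w^m\,dx.
\]
Testing with $\zeta^4w^{m-1}$ and using Young's inequality, we obtain
\[
Y(t_2)-Y(t_1)\ge\omega^{p-2}\int_{t_1}^{t_2}\Bigl(\frac1c\fint_{B_{5\rho}}|\na w^{l/p}|^p\,dx-\frac c{\rho^p}\fint_{B_{6\rho}}\zeta^2w^l\,dx\Bigr)\,dt
\]
for $t_0-(8\rho)^p\le t_1<t_2\le t_0$. Lemma~\ref{poincare} with $f=1-w^{l/p}$ gives
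\[
\fint_{B_{5\rho}}|\na w^{l/p}|^p\,dx\ge\frac1{c\rho^p}\Bigl(1-\fint_{B_{5\rho}}w^{l/p}\,dx\Bigr)^p.
\]
By Jensen's inequality, both $(w^{l/p})_{B_{5\rho}}$ and $(\zeta^2w^l)_{B_{6\rho}}$ are at most $cY^{l/2}$. Also $\omega^{p-2}\ge\frac12$. Hence there is a constant $Y_0>0$ such that $Y$ increases at a rate of at least $Y_0\rho^{-p}$ on every interval where $Y<Y_0$. It follows that
\[
Y(t)\ge Y_0\quad\text{for }t_0-(8\rho)^p+\rho^p\le t\le t_0.
\]
Choose $\xi\in(0,\frac12]$ with $\xi+\xi^m\le Y_0$. At all of these times we then have
\[
|\{\omega-u_+(\cdot,t)\ge\xi\omega\}\cap B_{6\rho}|\ge\xi|B_{6\rho}|.
\]

We apply Lemma~\ref{expansion} to $\omega-u_+$ with radius $6\rho$ and $M=\xi\omega\le1$. The waiting time is at most $(6\rho)^p$, and $2+6^p\le8^p$. Thus every time in $(t_0-\rho^p,t_0]$ is reached from an admissible initial time. We conclude that $u_+\le(1-\theta\xi)\omega$ in $P_\rho(z_0)$. The claim follows by letting $\omega$ decrease to the supremum.
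\end{proof}

\section{Proof of the main results}
We first show that $\mu_+$ is mostly concentrated on points with many thick scales. This proves Theorem~\ref{holder} in the normalized setting. We then derive an estimate on the level sets of the gradient and integrate it.

\subsection{Counting argument}
Let $\rho_j=R^{-j}$ and $\phi_j(x)=\rho_j^{-n}\phi(x/\rho_j)$. Set
\[
c_1=\frac12\min_{|x|\le1-1/R}\phi(x)\quad\text{and}\quad\gamma=\min\Bigl\{\frac18,\ \frac12c_1\eta R^{-n}|B_1|\Bigr\}.
\]
Choose a concave function $F\in C^2([0,\infty))$ such that
\[
F(0)=0,\qquad F(1)=1,\qquad F'=2\text{ on }[0,\gamma],\qquad F'=b\text{ on }[2\gamma,\infty),
\]
with a constant $b\in[\frac12,1)$. Then $F(s)\le2s$ for all $s\ge0$, and $s\le F(s)\le1$ for $s\in[0,1]$.

Fix $J\in\mathbb N$ and $\zeta\in C_0^\infty(B_4)$ with $\mathbf 1_{B_3}\le\zeta\le1$. Given a measurable $g:\RR^n\to[0,1]$, define functions with values in $[0,1]$ by
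\[
K_J=\phi_J*g,\qquad K_j=\phi_j*F(K_{j+1}),\quad j=J-1,\dots,1,
\]
and let
\[
\mathcal E[g]=\int_{\RR^n}\zeta F(K_1)\,dx.
\]
Since the kernels are even, the derivative of $\mathcal E$ at $g$ in the direction $\psi$ is $\int W\psi\,dx$, where $W=W_J$ and
\begin{equation}\label{W}
W_0=\zeta,\qquad W_j=\phi_j*\bigl(F'(K_j)W_{j-1}\bigr),\quad j=1,\dots,J.
\end{equation}
The weight $W$ is smooth, non-negative and supported in $B_5$.

At each time we apply this construction to $g=e(\cdot,t)/(1+\La)$, extended by zero outside $B_8$. By \eqref{sandwich} we have $\sigma/2\le g\le\sigma$ in $B_8$. By the weak continuity of $e$, the functions $K_j$, $W$ and $\na W$ are continuous in $(x,t)$.

\begin{lemma}\label{K}
Let $1\le j\le J$ and $z=(x,t)\in Q_5$.
\begin{enumerate}
\item If $(\sigma(\cdot,t))_{B_{\rho_{j+1}}(x)}>\eta$, then $K_j(y,t)\ge2\gamma$ whenever $|y-x|\le\rho_j-4\rho_{j+1}$.
\item If $K_j(y,t)<2\gamma$ for some $y\in B_{2\rho_j}(x)$, then
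\[
|\{u(\cdot,t)\ge0\}\cap B_{3\rho_j}(x)|\ge\tfrac12|B_{\rho_j/2}|.
\]
\item If $K_j(y,t)>\gamma$ for some $y\in B_{2\rho_j}(x)$, then the solid is $\kappa$-thick at $(z,\rho_j)$ with $\kappa=\gamma/c(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $F(s)\ge s$ on $[0,1]$, we have $K_j\ge\phi_j*\dots*\phi_J*g$. The radii $\rho_k$ with $k>j$ add up to less than $2\rho_{j+1}$. Hence
\[
K_j(y,t)\ge c_1\rho_j^{-n}\int_{B_{\rho_j-3\rho_{j+1}}(y)}\sigma(x',t)\,dx'.
\]
By the choice of $\gamma$, this gives (1). Under the assumption of (2) it gives $(\sigma(\cdot,t))_{B_{\rho_j/2}(y)}\le\frac12$, and (2) follows from \eqref{sandwich}.

For (3), we indicate the dependence on $g$ by writing $K_j[g]$. We claim that every ball $B$ of radius $\ell$ satisfies
\begin{equation}\label{oneball}
K_j[\mathbf 1_B]\le c(n)(\ell/\rho_j)^{n-\frac12}.
\end{equation}
This is clear if $\ell\ge\rho_j$. Otherwise let $i$ be the largest index in $\{j,\dots,J\}$ with $\ell\le\rho_i$. Set $v_J=\mathbf 1_B$ and $v_k=F(K_{k+1}[\mathbf 1_B])$ for $k<J$. The function $v_i$ is bounded by one and vanishes outside a ball of radius $3\ell$. Moreover, $\int v_{k-1}\,dx\le2\int v_k\,dx$. Therefore
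\[
K_j[\mathbf 1_B]=\phi_j*v_j\le c\,2^{i-j}(\ell/\rho_j)^n.
\]
Since $2^{i-j}\le(\rho_j/\rho_i)^{1/2}\le(\rho_j/\ell)^{1/2}$, we obtain \eqref{oneball}.

The value $K_j[g](y)$ depends only on the restriction of $g$ to $B_{2\rho_j}(y)\subset B_{4\rho_j}(x)$. Suppose that balls $B^i$ with radii $\ell_i$ cover almost all of $\{\sigma(\cdot,t)>0\}\cap B_{4\rho_j}(x)$. The function $F$ is increasing and countably subadditive, and thus
\[
\gamma<K_j[g](y)\le\sum_iK_j[\mathbf 1_{B^i}](y)\le c(n)\sum_i(\ell_i/\rho_j)^{n-\frac12}.\qedhere
\]
\end{proof}

The following weighted bound for the heat flux is the main step of the proof.

\begin{lemma}\label{weighted}
There exists $c=c(\data)$ such that
\[
\iint_{Q_2}W\,d\mu_+\le c\La\,2^{J/4}.
\]
\end{lemma}
\begin{proof}
Let $\psi\in C_0^\infty((-3^p,3^p))$ be a cutoff function that equals one on $(-2^p,2^p)$. We mollify \eqref{cold} in time and differentiate $\mathcal E$ along the mollification of $g$. The corresponding weights and their spatial gradients converge uniformly to $W$ and $\na W$. In the limit we obtain
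\begin{equation}\label{identity}
\iint\psi W\,d\mu_+=(1+\La)\int\psi'\mathcal E[g]\,dt+\iint\psi\,G_-\cdot\na W\,dz.
\end{equation}
Since $0\le\mathcal E\le|B_4|$, the first term on the right-hand side is at most $c\La$. The second term is an integral over a subset of $Q_5$. We split it at the level $k_0=\delta^{J/10}$.

By \eqref{W} we always have $|\na W|\le c(2R)^J$. H\"older's inequality, \eqref{layer} and \eqref{delta} give
\begin{equation}\label{lowlevels}
\iint_{Q_5\cap\{u_-\le k_0\}}|G_-||\na W|\,dz\le c(2R)^Jk_0^{\frac{p-1}p}=c.
\end{equation}

Next fix $z=(x,t)\in Q_5$ with $u_-(z)>k_0$. In the following computation all functions are evaluated at time $t$. Call $j\in\{1,\dots,J\}$ sparse if $(\sigma)_{B_{\rho_{j+1}}(x)}\le\eta$. If $N$ indices are sparse, then Lemma~\ref{thin} in the nested cylinders $P_{\rho_{j+1}}(z)$ gives $u_-(z)\le\delta^N$. Hence $N<J/10$.

Let $M_j=\sup_{B_{2\rho_{j+1}}(x)}W_j$. We have $M_0\le1$, and \eqref{W} implies
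\[
M_j\le M_{j-1}\sup_{B_{2\rho_{j+1}}(x)}\phi_j*F'(K_j).
\]
The last factor is at most $2$. If $j$ is not sparse, then Lemma~\ref{K}(1) shows that $F'(K_j(y))\le1$ whenever $|y-x'|\le\rho_j-6\rho_{j+1}$ and $x'\in B_{2\rho_{j+1}}(x)$. In that case the factor is at most $2^{1/10}$ by \eqref{R}. Consequently,
\[
M_j\le2^{J/5}\quad\text{for }0\le j\le J.
\]

Let $i$ be the largest index such that $K_i<2\gamma$ somewhere in $B_{2\rho_i}(x)$, and let $i=0$ if there is none. For $j>i$ we have $F'(K_j)=b$ in $B_{2\rho_j}(x)$, and thus $\na W_j=b\,\phi_j*\na W_{j-1}$ in $B_{2\rho_{j+1}}(x)$. It follows that
\begin{equation}\label{gradW}
|\na W(z)|\le\sup_{B_{2\rho_{i+1}}(x)}|\na W_i|\le c\,2^{J/5}\rho_i^{-1},
\end{equation}
where for $i\ge1$ we differentiated the kernel in \eqref{W}.

Assume now that $k<u_-(z)\le2k$, where $k\in\{k_0,2k_0,4k_0,\dots\}$, and let $f_k=\min\{u_-,k\}$. If $i\ge1$, then $f_k$ vanishes on a fixed proportion of $B_{3\rho_i}(x)$ by Lemma~\ref{K}(2). As in the pointwise Hardy inequality \cite{Ha}, the Poincar\'e inequality and a telescoping sum give, for almost every such $z$,
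\[
k=f_k(z)\le c\rho_i\,\mathcal M(|\na f_k|\mathbf 1_{B_6})(z).
\]
Together with \eqref{gradW}, this shows that
\[
|\na W|\le c\,2^{J/5}\bigl(1+k^{-1}\mathcal M(|\na f_k|\mathbf 1_{B_6})\bigr)
\]
almost everywhere in $Q_5\cap\{k<u_-\le2k\}$. By H\"older's inequality, the maximal function theorem and \eqref{layer},
\[
\iint_{Q_5\cap\{k<u_-\le2k\}}|G_-||\na W|\,dz\le c\,2^{J/5}k^{\frac{p-1}p}\bigl(1+k^{-1}k^{\frac1p}\bigr)\le c\,2^{J/5}.
\]
Only levels $k<1$ occur, and there are at most $cJ$ of them. Summing over these levels and using \eqref{lowlevels}, we bound the right-hand side of \eqref{identity} by $c\La+cJ2^{J/5}$. This completes the proof.
\end{proof}

\begin{lemma}\label{average}
There exist $\alpha=\alpha(\data)\in(0,\frac12]$ and $c=c(\data)$ such that
\[
\iint_{Q_2}\sup_{P_\rho(z)}u_+\,d\mu_+(z)\le c\La\rho^\alpha\quad\text{for }0<\rho\le1.
\]
\end{lemma}
\begin{proof}
By \eqref{layer} and monotonicity in $\rho$, it suffices to consider $\rho=\rho_J$ with $J\in\mathbb N$. Let $z=(x,t)\in Q_2$, and let $N$ be the number of indices $j\in\{1,\dots,J\}$ such that $K_j(\cdot,t)>\gamma$ somewhere in $B_{2\rho_j}(x)$. By Lemma~\ref{K}(3) and Lemma~\ref{thick}, each of these indices reduces the supremum of $u_+$ from $P_{\rho_{j-1}}(z)$ to $P_{\rho_j}(z)$ by a factor $\vartheta=\vartheta(\data)$. Thus
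\[
\sup_{P_{\rho_J}(z)}u_+\le\vartheta^N.
\]
For every other index we have $F'(K_j)=2$ in $B_{2\rho_j}(x)$, while always $F'\ge\frac12$. Since $W_0=1$ in $B_{2\rho_1}(x)$, induction in \eqref{W} on the balls $B_{2\rho_{j+1}}(x)$ gives
\[
W(z)\ge2^{J-2N}.
\]
Distinguishing the cases $N\ge J/4$ and $N<J/4$, we arrive at
\[
\sup_{P_{\rho_J}(z)}u_+\le\vartheta^{J/4}+2^{-J/2}W(z).
\]
By \eqref{layer} and Lemma~\ref{weighted}, the integral of the right-hand side with respect to $\mu_+$ is at most $c\vartheta^{J/4}+c\La2^{-J/4}$. This proves the claim.
\end{proof}

\subsection{Level set estimate}\label{sec:level}
We construct the truncation on the torus $\TT=\RR^n/(8\mathbb Z)^n$. For $\la\ge1$, let $H(\xi)=\la^2(|\xi|-\la)_+^2$ and
\[
\mathcal J(f)=\min_{w\in W^{1,2}(\TT)}\int_\TT\Bigl(\frac12(f-w)^2+H(\na w)\Bigr)\,dx,\qquad f\in L^2(\TT).
\]
This is the Moreau envelope of a convex lower semicontinuous functional. Hence the minimizer $w$ is unique, and $\mathcal J$ is continuously differentiable on $L^2(\TT)$ with $\mathcal J'(f)=f-w$, see \cite[Proposition 2.11]{Br}.

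\begin{lemma}\label{truncation}
Let $f\in C^\infty(\TT)$ with $0\le f\le1$, and let $\la_*=\la/(2\sqrt n)$. The minimizer satisfies
\begin{equation}\label{t1}
0\le w(x)\le\max_{|y-x|\le1/\la}f(y),\qquad\int_\TT(|\na w|-\la)_+^2\,dx\le\frac{c(n)}{\la^2},
\end{equation}
and
\begin{equation}\label{t2}
\int_\TT|\na(f-w)|\,dx+\la|\{w\ne f\}|\le c(n)\int_\TT(|\na f|-\la_*)_+\,dx.
\end{equation}
\end{lemma}
\begin{proof}
The integral bound in \eqref{t1} follows by comparison with the zero function. The Euler--Lagrange equation is
\begin{equation}\label{EL}
w-f=\dv H'(\na w).
\end{equation}
The function $\bar f(x)=\sup_y(f(y)-\la|x-y|)$ satisfies $\bar f\ge f$ and $H'(\na\bar f)=0$. Testing \eqref{EL} with $(w-\bar f)_+$ and using the monotonicity of $H'$ gives $w\le\bar f$. Testing with $w_-$ gives $w\ge0$. Since $0\le f\le1$, this proves \eqref{t1}.

Let $\Delta_h$ denote the difference with step $h$ in the $i$th coordinate. Apply $\Delta_h$ to \eqref{EL} and test with $S'(\Delta_hw)$, where $S$ is convex and $S'$ is Lipschitz. Monotonicity of $H'$ and convexity of $S$ give
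\[
\int_\TT S(\Delta_hw)\,dx\le\int_\TT S(\Delta_hf)\,dx.
\]
By approximation we may take $S(s)=(|s|-\la_*|h|)_+$. Dividing by $|h|$ and letting $h\to0$, we find that $\int(|\partial_iw|-\la_*)_+\,dx\le\int(|\partial_if|-\la_*)_+\,dx$. Where $|\na w|>\la$, the largest of the numbers $|\partial_iw|$ exceeds $2\la_*$. Hence
\begin{equation}\label{bad}
\int_{\{|\na w|>\la\}}|\na w|\,dx\le c(n)\int_\TT(|\na f|-\la_*)_+\,dx.
\end{equation}

Since $H$ is convex and $H'$ is $2\la^2$-Lipschitz, we have
\[
|H'(\xi)-H'(\xi')|^2\le2\la^2(H'(\xi)-H'(\xi'))\cdot(\xi-\xi').
\]
Testing the differenced equation with $\Delta_hw$ therefore gives
\[
\int_\TT|\Delta_hH'(\na w)|^2\,dx\le\la^2\int_\TT|\Delta_hf|^2\,dx,
\]
so that $H'(\na w)\in W^{1,2}(\TT)$. The derivatives of this vector field vanish almost everywhere on its zero set $\{|\na w|\le\la\}$. By \eqref{EL}, we have $w=f$, and thus $\na w=\na f$, almost everywhere on that set. On the complement we use $|\na f|\le(|\na f|-\la_*)_++|\na w|$, and \eqref{t2} follows from \eqref{bad}.
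\end{proof}

\begin{lemma}\label{level}
Let $U=|\na u_+|$. There exists $c=c(\data)$ such that
\[
\iint_{Q_{r_1}\cap\{U>\la\}}U^p\,dz\le c\la^{p-1}\iint_{Q_{r_2}\cap\{U>\la_*/2\}}U\,dz+\frac{c\La\la^{-\alpha}}{r_2-r_1}
\]
for $\la\ge1$ and $1\le r_1<r_2\le2$, where $\alpha$ is as in Lemma~\ref{average}.
\end{lemma}
\begin{proof}
Let $d=r_2-r_1$. Take $\zeta\in C_0^\infty(Q_{r_2})$ with $\mathbf 1_{Q_{r_1}}\le\zeta\le1$ and $|\na\zeta|+|\zeta_t|\le4/d$. If $\la_*<8/d$, then the last term in the claim is bounded from below by a positive constant, and \eqref{layer} suffices. We may thus assume that $|\na\zeta|\le\la_*/2$.

The function $f=\zeta u_+$ satisfies
\[
f_t=\dv V+h-\zeta\mu_+,\quad\text{where}\quad V=\zeta G_+\quad\text{and}\quad h=u_+\zeta_t-G_+\cdot\na\zeta.
\]
We regard this as an equation in $\TT\times\RR$. Since $p/(p-1)\ge2$, it follows from \eqref{layer} that $\|V\|_2\le c$ and $\|h\|_2\le c/d$. Here and below, norms are taken in space and time. Write $V=V'+V''$ with $V'=V\mathbf 1_{\{U>\la\}}$, so that $|V''|\le L\la^{p-1}$.

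Let the subscript $s$ denote mollification in space and time at a small scale $s$. Let $w(\cdot,t)$ be the minimizer for $f_s(\cdot,t)$, and set $\varphi=f_s-w$. The function $t\mapsto\mathcal J(f_s(\cdot,t))$ is continuously differentiable and has compact support. Hence $\iint\varphi\,\partial_tf_s\,dz=0$. As $\varphi\ge-w$, we obtain
\[
\iint V_s\cdot\na\varphi\,dz\le\|h\|_2\|\varphi\|_2+\iint w\,(\zeta\mu_+)_s\,dz.
\]
We rearrange this as
\begin{equation}\label{four}
\begin{split}
\iint V'_s\cdot\na f_s\,dz&\le\iint V'_s\cdot\na w\,dz-\iint V''_s\cdot\na\varphi\,dz\\
&\qquad+\|h\|_2\|\varphi\|_2+\iint w\,(\zeta\mu_+)_s\,dz.
\end{split}
\end{equation}

Let $I=\iint_{Q_{r_2}\cap\{U>\la_*/2\}}U\,dz$, and note that $I\le c$. Since $p\le2$, we have $\la U^{p-1}\le\la^{p-1}U$ in $\{U>\la\}$. By \eqref{t1}, the first term on the right-hand side of \eqref{four} is at most
\[
\la\|V'\|_1+\|V\|_2\|(|\na w|-\la)_+\|_2\le c\la^{p-1}I+c\la^{-1}.
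\]
By \eqref{t2}, Jensen's inequality and $|\na f|\le U+\la_*/2$, we have
\[
\|\na\varphi\|_1+\la|\{\varphi\ne0\}|\le c\iint(|\na f|-\la_*)_+\,dz\le cI.
\]
Thus the second term is at most $c\la^{p-1}I$. Since $|\varphi|\le1$, the third term is at most $cd^{-1}\la^{-1/2}$. Finally, $f_s\to f$ uniformly, and therefore \eqref{t1} and Lemma~\ref{average} give
\[
\limsup_{s\to0}\iint w\,(\zeta\mu_+)_s\,dz\le\iint_{Q_2}\sup_{P_{1/\la}(z)}u_+\,d\mu_+(z)\le c\La\la^{-\alpha}.
\]

As $s\to0$, the left-hand side of \eqref{four} converges to
\[
\iint_{\{U>\la\}}\zeta G_+\cdot(\zeta\na u_++u_+\na\zeta)\,dz\ge\nu\iint_{Q_{r_1}\cap\{U>\la\}}U^p\,dz-c\la^{p-1}I.
\]
Collecting the estimates and recalling that $\alpha\le\frac12$, we obtain the claim.
\end{proof}

\subsection{Conclusion of the proofs}
Assume first that \eqref{normal} holds. For $k>1$ and $0<\ep\le\alpha/2$, let
\[
Y(r)=\iint_{Q_r}U^p\min\{U,k\}^\ep\,dz,\qquad1\le r\le2.
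\]
This function is bounded. Multiply the estimate of Lemma~\ref{level} by $\ep\la^{\ep-1}$ and integrate over $\la\in(1,k)$. By Fubini's theorem and \eqref{layer}, the left-hand side becomes at least $Y(r_1)-c$. For the first term on the right-hand side we use
\[
U\int_0^{\min\{4\sqrt n\,U,\,k\}}\la^{p-2+\ep}\,d\la\le c\,U^p\min\{U,k\}^\ep.
\]
The last term is integrable at infinity because $\ep\le\alpha/2$. Altogether,
\[
Y(r_1)\le c\,\ep\,Y(r_2)+\frac{c\La}{r_2-r_1},
\]
with $c$ independent of $\ep$ and $k$. Fix $\ep=\ep(\data)$ with $c\ep\le\frac12$. We apply Lemma~\ref{iteration} and let $k\to\infty$. By symmetry the same argument applies to $u_-$, and thus
\begin{equation}\label{final}
\iint_{Q_1}|\na u|^{p+\ep}\,dz\le c\La.
\end{equation}

Now assume \eqref{small}, and let $z_1\in Q^\omega_r(z_0)$. Then $Q^\omega_r(z_1)\subset Q^\omega_{2r}(z_0)$. The function
\[
\frac1\omega\,u\Bigl(x_1+\frac r8x,\ t_1+\omega^{2-p}\Bigl(\frac r8\Bigr)^pt\Bigr),
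\]
together with the correspondingly rescaled $\chi$, solves an equation of the form \eqref{eq} with the same structure constants and with latent heat $\La/\omega\ge\La_0$. It therefore satisfies \eqref{normal}. Under this scaling the total masses of $\mu_\pm$ are divided by $\omega(r/8)^n$. We cover $Q^\omega_r(z_0)$ by at most $c(n)$ cylinders of the form $Q^\omega_{r/8}(z_1)$. The estimate in Theorem~\ref{main} then follows from \eqref{final}, and the estimate in Theorem~\ref{holder} follows from Lemma~\ref{average} and symmetry.

It remains to prove the qualitative statements. Let $\omega=\La/\La_0$ and $z_0\in\Om_T$. If $u(z_0)=0$, then \eqref{small} holds for small $r$ by continuity. If $u(z_0)\ne0$, then $\chi$ is constant near $z_0$. In this case $(u-u(z_0)+\omega/2,1)$ is a weak solution near $z_0$, and it satisfies \eqref{small} for small $r$. Hence $|\na u|\in L^{p+\ep}_{\rm loc}(\Om_T)$.

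Finally, the supports of $\mu_\pm$ are covered by countably many cylinders $Q^\omega_r(z_0)$ with \eqref{small}. In each of them, the estimate of Theorem~\ref{holder} shows that the function
\[
z\longmapsto\sum_{k=3}^\infty2^{k\alpha/2}\sup_{P^\omega_{2^{-k}r}(z)}u_\pm
\]
is integrable with respect to $\mu_\pm$, and so it is finite $\mu_\pm$-almost everywhere. Since $P_\rho(z)\subset P^\omega_{C\rho}(z)$ with $C=C(p,\omega)$, the last statement of Theorem~\ref{holder} follows.\qed

\end{document}
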